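\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}

\title{Precritical points, return times, and persistent recurrence\\ for unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the symbolic characterization of persistent recurrence due to Alvin and \v{C}in\v{c}. We measure an interval by the order of its second precritical point. For the two halves of a level of the extended Hofbauer tower this order is given by an exact formula, from which both implications follow. We also show that one inequality in the original statement must be corrected. The condition as printed is sufficient, but an explicit kneading sequence shows that it is not necessary. It becomes necessary and sufficient when one occurrence of $\RR$ is replaced by $\RR^-$.
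\end{abstract}

\tableofcontents

\section{Introduction}

We study how persistent recurrence of the critical point of a unimodal map can be read from the kneading sequence. This property goes back to Blokh and Lyubich \cite{BL}. It is necessary for the existence of a wild attractor, and for tent maps it holds exactly when all folding points of the core inverse limit are endpoints \cite{AABC,AC}. Bruin \cite{Bruin98} placed it in a hierarchy of recurrence conditions and expressed it through the size of the monotone branches at the critical value. Starting from this description, and using the return times of Sands \cite{Sands}, Alvin and \v{C}in\v{c} gave a symbolic characterization by three alternatives \cite[Theorem 3.19]{AC}.

Their proof is the only one we know of. In each direction it treats the alternatives separately, converting between symbols and distances and transporting the estimates by the contraction principle. The difficulty is that a long interval covers the critical point after few iterates, as in \cite[Lemma 11.1]{Bruin98}, but a short interval may do so too. Our observation is that the \emph{second} precritical point in an interval does detect its size, and that for the relevant intervals its order can be computed exactly; see Lemma~\ref{lem:formula}. This one identity gives both directions of Theorem~\ref{thm:main}, with no distance estimates along orbits. The only result quoted in the proof is Bruin's description, which is also the starting point of \cite{AC}.

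Our statement differs from the printed one in a single symbol, and a change is unavoidable. The third alternative of \cite[Theorem 3.19]{AC} includes the inequality $\RR(M_i)<k$, where we have the weaker $\RR^-(M_i)<k$. Thus we prove the ``if'' direction as printed, and the ``only if'' direction with this correction. \emph{The ``only if'' direction as printed is false}; see Proposition~\ref{prop:false}. The consequence used in \cite{AC} to study slow recurrence is unaffected; see Corollary~\ref{cor:survives}.

Section~\ref{sec:prelim} recalls the notation and proves the standard facts we need. Section~\ref{sec:main} contains the proof of the theorem. Section~\ref{sec:example}, which that proof does not use, contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodal maps}

Let $f\colon[0,1]\to[0,1]$ be continuous, strictly increasing on $[0,c]$ and strictly decreasing on $[c,1]$. Write $c_n=f^n(c)$, and let $[x;y]$ be the closed interval with endpoints $x$ and $y$. As in \cite{AC}, we assume that $c_2<c<c_1$, that $c_2<c_3$, and that $c$ is recurrent and not periodic. We also assume that there is no \emph{homterval}, that is, no non-degenerate interval on which all iterates of $f$ are monotone. This is part of the contraction principle assumed in \cite{AC}. It says that the finite sets
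\[
Z_k=\bigcup_{j=0}^{k}f^{-j}(c),\qquad k\ge0,
\]
have dense union. We use the usual normalization $f(0)=f(1)=0$. It can be arranged by changing $f$ and its domain outside the core $[c_2,c_1]$, which affects neither the kneading sequence nor persistent recurrence. We allow $f$ to be renormalizable.

The \emph{kneading sequence} $e=e_1e_2\cdots$ has $e_n=0$ if $c_n<c$ and $e_n=1$ if $c_n>c$. For $n\ge1$ put
\[
\RR(n)=\min\{j\ge1: e_{n+j}\ne e_j\},\qquad \rho(n)=n+\RR(n).
\]
Equivalently,
\begin{equation}\label{eq:R}
\RR(n)=\min\{j\ge1: c\in f^j([c;c_n])\},
\end{equation}
so $\RR(n)$ is finite. Let $\sigma$ be the shift, and let $\overline W$ denote the word $W$ with its last symbol changed. The following familiar rule holds for any non-periodic binary sequence $e$.

\begin{lemma}\label{lem:copy}
Let $1\le s<\RR(m)$.
\begin{enumerate}
\item[(i)] If $\rho(s)<\RR(m)$, then $\RR(m+s)=\RR(s)$.
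\item[(ii)] $\rho(s)=\RR(m)$ if and only if $\RR(m+s)>\RR(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=e_1\cdots e_s$ and $W=e_1\cdots e_{\RR(s)}$. Then $e$ begins with $V\overline W$, and $\sigma^me$ begins with $V$. In (i), $\sigma^me$ begins with $V\overline W$ as well. In (ii), both conditions say that $\sigma^me$ begins with $VW$.
\end{proof}

\subsection{Cutting times and the extended Hofbauer tower}

Let $\kappa=\min\{n>1:e_n=1\}$. The \emph{cutting times} are $1,\rho(1),\rho^2(1),\ldots$, and the \emph{co-cutting times} are $\kappa,\rho(\kappa),\rho^2(\kappa),\ldots$. We call these the two \emph{types} of \emph{cuts}.

Let $H_n\ni c_1$ be the maximal closed interval on which $f^{n-1}$ is monotone. Its image under $f^{n-1}$ is divided by $c_n$ into two \emph{halves},
\[
A_n=f^{n-1}(H_n\cap[0,c_1]),\qquad \widetilde A_n=f^{n-1}(H_n\cap[c_1,1]).
\]
The next lemma is the standard description of the extended Hofbauer tower \cite[Lemma 2]{Bruin94}.

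\begin{lemma}\label{lem:tower}
We have $c\in A_n$ exactly at cutting times, and $c\in\widetilde A_n$ exactly at co-cutting times. No cut has both types. If $u$ is a cut and $u<n\le\rho(u)$, then the half of the corresponding type at time $n$ is $f^{n-u}([c_u;c])=[c_n;c_{n-u}]$.
\end{lemma}

\begin{proof}
A half $J$ at time $n$ is followed by $f(J)$ if $c\notin J$, and by $f([c_n;c])$ if $c\in J$. By \eqref{eq:R}, a half that contains $c$ at time $u$ therefore has the stated form until it next contains $c$, at time $\rho(u)$. The first such times are $1$ and $\kappa$, because $A_1=[0,c_1]$, $\widetilde A_1=[c_1,1]$, and $\widetilde A_n=[0,c_n]$ for $2\le n\le\kappa$. Finally, the two halves share only the point $c_n\ne c$.
\end{proof}

\subsection{Return times}

List all cuts in increasing order and divide the list into maximal runs of one type. The \emph{return time} $M_i$ is the last cut of the $i$-th run. Let $N_i$ be the first cut after $M_i$. For $i\ge3$, let $L_i$ be the last cut before $M_i$ of the same type as $M_i$. By these definitions,
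\begin{equation}\label{eq:LMN}
\rho(L_i)=M_i,\qquad \rho(M_{i-1})=N_i,\qquad M_i<N_i<\rho(M_i).
\end{equation}

Every value $j=\RR(n)$ is a cutting time, since $c\in f^{j-1}([c_{n+1},c_1])\subset A_j$. If $\RR(n)>1$, let $\RR^-(n)$ be the cutting time that precedes it. In \cite{AC}, following \cite{Sands}, the return times are introduced by the recursion
\begin{equation}\label{eq:Sands}
M_1=\kappa-1,\qquad M_{i+1}=M_i+\RR^-(M_i).
\end{equation}

\begin{remark}
The two descriptions are used interchangeably in \cite{AC}; here is why they agree. The numbers $1,\ldots,\kappa-1$ are cutting times, so $M_1=\kappa-1$ and $N_1-M_1=1$. Suppose that $N_i-M_i$ is a cutting time. By Lemma~\ref{lem:copy}, the $\rho$-orbit of $N_i$ visits $M_i+s$ for the cutting times $s$ from $N_i-M_i$ to $\RR^-(M_i)$, and then jumps past $\rho(M_i)=N_{i+1}$. This gives \eqref{eq:Sands}, and $N_{i+1}-M_{i+1}=\RR(\RR^-(M_i))$ is again a cutting time.
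\end{remark}

\subsection{Persistent recurrence}

The recurrent point $c$ is \emph{reluctantly recurrent} if, for some $\delta>0$, there are arbitrarily long backward orbits $(x_{-l},\ldots,x_0)$ in $\omega(c)$ along which the $\delta$-neighborhood of $x_0$ pulls back monotonically. Otherwise $c$ is \emph{persistently recurrent}. Like \cite{AC}, we work with the following equivalent form, which is the condition $r_n(c_1)\to0$ called (C8) there.

\begin{theorem}[{\cite[Section 3]{Bruin98}}]\label{thm:Bruin}
The point $c$ is persistently recurrent if and only if $\min\{|A_n|,|\widetilde A_n|\}\to0$.
\end{theorem}

Smoothness plays no role here: both properties are invariant under conjugacy, and $f$ is conjugate to a logistic map with the same kneading sequence \cite[Chapter II]{dMvS}.

\section{Characterizing persistent recurrence}\label{sec:main}

\subsection{The depth of an interval}

\begin{definition}
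The \emph{depth} $d(J)$ of a non-degenerate interval $J$ is the least $k$ such that $J$ contains two points of $Z_k$. We put $d_n=\max\{d(A_n),d(\widetilde A_n)\}$.
\end{definition}

Since each $Z_k$ is finite, intervals of bounded depth have length bounded away from zero. The converse holds because $\bigcup_k Z_k$ is dense. So Theorem~\ref{thm:Bruin} reads
\begin{equation}\label{eq:depth}
c\text{ is persistently recurrent}\iff d_n\to\infty.
\end{equation}

If $t$ is a cut and $u$ is the preceding cut of the same type, put $w(t)=\min\{\RR(t),\RR(t-u)\}$. In particular, by \eqref{eq:LMN},
\[
w(M_i)=\min\{\RR(M_i),\RR(M_i-L_i)\},\qquad
w(N_i)=\min\{\RR(N_i),\RR(N_i-M_{i-1})\}.
\]

\begin{lemma}\label{lem:formula}
Let $J$ be a half at time $n>\kappa$, and let $t\ge n$ be the first cut of the corresponding type. Then
\[
d(J)=t-n+w(t).
\]
\end{lemma}

\begin{proof}
If an interval $T$ misses $c$, then $f$ maps $T\cap Z_{k+1}$ bijectively onto $f(T)\cap Z_k$, so $d(T)=1+d(f(T))$. By Lemma~\ref{lem:tower}, it follows that $d(J)=t-n+d([c_t;c_{t-u}])$, with $u$ as above. The last interval contains $c\in Z_0$ and equals $[c;c_t]\cup[c;c_{t-u}]$. By \eqref{eq:R}, it contains a second point of $Z_k$ exactly when $k\ge w(t)$.
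\end{proof}

\subsection{The symbolic characterization}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The point $c$ is persistently recurrent.
\item[(b)] $\mu_i:=\max\{N_i-M_i,\ w(M_i),\ w(N_i)\}\to\infty$.
\item[(c)] For every $k\in\N$, each sufficiently large $i$ satisfies one of the following:
\begin{enumerate}
\item[(1)] $N_i-M_i\ge k$;
\item[(2)] $N_i-M_i<k$, $\ \RR(M_i)\ge k$ and $\RR(M_i-L_i)\ge k$;
\item[(3)] $\RR^-(M_i)<k$, $\ \RR(N_i)\ge k$ and $\RR(N_i-M_{i-1})\ge k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\in\N$ write $k^*=\max\{k,\RR(1),\ldots,\RR(k)\}$.

(a)$\iff$(b). Let $i\ge3$ and $M_{i-1}<n\le M_i$. By \eqref{eq:LMN} and Lemma~\ref{lem:formula}, one half at time $n$ has depth $N_i-n+w(N_i)$. If $n>L_i$, the other has depth $M_i-n+w(M_i)$. Taking $n=M_i$ gives
\[
d_{M_i}\le2\mu_i.
\]
Conversely, suppose that $d_n\le k$. Then $N_i-M_i\le N_i-n\le k$ and $w(N_i)\le k$. If $n>L_i$, then also $w(M_i)\le k$. If $n\le L_i$, then $M_i-L_i\le N_i-n\le k$, so $w(M_i)\le\RR(M_i-L_i)\le k^*$. Thus
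\[
d_n\le k\ \Longrightarrow\ \mu_i\le k^*.
\]
The two displays show that $d_n\to\infty$ if and only if $\mu_i\to\infty$, and \eqref{eq:depth} applies.

(b)$\iff$(c). Each alternative in (c) gives $\mu_i\ge k$. Conversely, suppose that $\mu_i>k^*$ and that (1) and (2) fail. Then $s:=N_i-M_i<k$ and $w(M_i)<k$, so $w(N_i)>k^*$. This gives the two lower bounds in (3), and also $\RR(N_i)>\RR(s)$. By Lemma~\ref{lem:copy}(ii), $\rho(M_i)=N_i+\RR(s)<\rho(N_i)$. Hence $N_i$ ends its run, so $M_{i+1}=N_i$ and $\RR^-(M_i)=s<k$ by \eqref{eq:Sands}.
\end{proof}

We recover \cite[Corollary 3.21]{AC}, which is used there to show that persistent recurrence rules out slow recurrence.

\begin{corollary}\label{cor:survives}
Let $c$ be persistently recurrent and let $k\in\N$. For all large $i$, if $\RR(M_i)<k$, then $M_{i+1}=N_i$ and $\RR(M_{i+1})\ge k$.
\end{corollary}

\begin{proof}
Since $N_i-M_i<\RR(M_i)<k$, both (1) and (2) fail, and the last paragraph of the preceding proof applies.
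\end{proof}

\section{A counterexample to the original formulation}\label{sec:example}

The formulation in \cite{AC} is the following.

\begin{statement}[{\cite[Theorem 3.19]{AC}}]\label{st:printed}
The point $c$ is persistently recurrent if and only if condition (c) of Theorem~\ref{thm:main} holds with $\RR(M_i)<k$ in place of $\RR^-(M_i)<k$.
\end{statement}

Since $\RR^-(M_i)<\RR(M_i)$, the ``if'' direction is contained in Theorem~\ref{thm:main}. The argument in \cite{AC} for the other direction derives the two lower bounds in (3), but not the upper bound on $\RR(M_i)$. In fact, the data recorded in \cite[Example 3.13 and the end of Section 3]{AC} for a persistently recurrent map of Alvin and Brucks \cite{AB} already violate all three alternatives for $k=3$. The example below uses the same mechanism and is small enough to verify completely.

\begin{example}\label{ex:main}
Let $P_0=1$, $P_1=100$, and
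\[
P_{n+1}=P_n\,P_{n-1}\,\overline{P_n}\,P_n\qquad(n\ge1).
\]
Let $e=\lim_n P_n$. With dots at cutting times and primes at co-cutting times,
\[
e=1.0.0.1'1.0.1'1.0.0.10'0'10.0.11.0.11.0.1'1.0.0.11.0.11.0.0.\cdots
\]
\end{example}

Until $e$ is known to be a kneading sequence, the two types of cuts simply mean the $\rho$-orbits of $1$ and of $\kappa=4$. Put
\[
p_n=|P_n|,\qquad a_n=p_n+p_{n-1},\qquad b_n=a_n+p_n,\qquad q_0=1,\qquad q_{n+1}=q_n+p_n.
\]
Then $p_{n+1}=b_n+p_n$ and $q_{n-1}\le p_{n-1}\le p_n-2$ for $n\ge1$. We claim that for $n\ge1$,
\begin{equation}\label{eq:values}
\RR(a_n)=p_n,\qquad \RR(b_n-1)=2,\qquad \RR(p_n)=q_n,\qquad \RR(b_n)=q_{n+1}.
\end{equation}
Indeed, $e$ begins with $P_nP_{n-1}\overline{P_n}P_nP_n$, and $P_n$ begins and ends with $100$. This gives the first two values. The third follows by induction from $\RR(p_0)=q_0$, using Lemma~\ref{lem:copy}(ii) with $(m,s)=(p_n,p_{n-1})$. The fourth follows from the same rule with $(m,s)=(b_n,p_n)$. That rule only needs $\RR(s)$ to be finite. As $\RR$ takes infinitely many values, $e$ is not periodic.

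\begin{lemma}\label{lem:list}
For $n\ge1$, the numbers $q_{n-1}$, $p_{n-1}$, $p_n-2$, $p_n-1$, $p_n$ are cutting times. The cuts in $(p_n,p_{n+1}]$ form the following four runs, where $s$ ranges over cutting times:
\[
\begin{array}{l|l|l}
\text{type}&\text{cuts}&\text{last cut}\\ \hline
\text{co-cutting}& p_n+s,\quad q_{n-1}\le s\le p_{n-1}& a_n\\
\text{cutting}& a_n+s,\quad q_{n-1}\le s\le p_n-1& b_n-1\\
\text{co-cutting}& b_n& b_n\\
\text{cutting}& b_n+s,\quad 1\le s\le p_n& p_{n+1}
\end{array}
\]
Moreover, $\RR(t)$ is a cutting time for every cut $t$.
\end{lemma}

\begin{proof}
Assume inductively that the five listed numbers are cutting times, and that the first co-cutting time after $p_n$ is $p_n+q_{n-1}$. This holds for $n=1$. By Lemma~\ref{lem:copy}(i), $\rho(m+s)=m+\rho(s)$ as long as $\rho(s)<\RR(m)$. We use this with $m=p_n,a_n,b_n$, together with \eqref{eq:values}.

The co-cutting times run through the first row, and continue with $\rho(a_n)=b_n$ and $\rho(b_n)=p_{n+1}+q_n$. The cutting times continue from $p_n$ to $\rho(p_n)=a_n+q_{n-1}$ and run through the second row. They then pass to $\rho(b_n-1)=b_n+1$ and run through the fourth row, which ends with $p_{n+1}-2$, $p_{n+1}-1$, $p_{n+1}$. Since $q_n=\rho(p_{n-1})$ is a cutting time, the induction is complete.

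The last claim follows by induction on $t$. Either $t\le2$ and $\RR(t)=1$, or $\RR(t)$ appears in \eqref{eq:values}, or $\RR(t)=\RR(s)$ for a cutting time $s<t$.
\end{proof}

The next lemma is an instance of the known link between admissibility and the disjointness of cutting and co-cutting times; see \cite[Theorem 3.90]{BruinBook}. We give a direct proof. Call a word \emph{even} or \emph{odd} according to its number of $1$s. The parity lexicographical order is determined by $\overline W\prec W$ for odd $W$.

\begin{lemma}\label{lem:max}
We have $\sigma^ne\prec e$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For a cut $t$, put $W=e_1\cdots e_{\RR(t)}$, so that $e_1\cdots e_{\rho(t)}=e_1\cdots e_t\overline W$. Since $\RR(t)$ is a cutting time, induction from the words $1$ and $1001$ shows that $e_1\cdots e_t$ is odd at cutting times and even at co-cutting times. In particular $W$ is odd, and so $\sigma^te\prec e$.

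If $n$ is not a cut, consider the last cutting time and the last co-cutting time before $n$. For one of them, say $t$, the word $e_{t+1}\cdots e_n$ is even. As $n<\rho(t)$, this word is a common prefix of $\sigma^te$ and $e$. Deleting it preserves their order, so $\sigma^ne\prec\sigma^{n-t}e$, and induction on $n$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:false}
The sequence $e$ of Example~\ref{ex:main} is the kneading sequence of a non-renormalizable logistic map without periodic attractors whose critical point is persistently recurrent. For $k=2$, all three alternatives of Statement~\ref{st:printed} fail for infinitely many $i$.
\end{proposition}

\begin{proof}
Every non-periodic shift-maximal binary sequence is the kneading sequence of a logistic map, and such a map has no periodic attractor and no homterval \cite[Chapter II]{dMvS}. By Lemma~\ref{lem:max} this applies to $e$. The prefix $1001$ gives $c_2<c_3<c<c_1$, and $c$ is recurrent because $\RR(p_n)\to\infty$. If the map were renormalizable of period $p>1$, all large cutting times would be multiples of $p$. This is impossible, since $p_n-1$ and $p_n$ are both cutting times.

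By Lemma~\ref{lem:list}, the return times are $p_n$, $a_n$, $b_n-1$ and $b_n$, for $n\ge1$. If $M_i$ is $p_n$ or $a_n$, then $N_i-M_i=q_{n-1}$. In the other two cases $N_i$ or $M_i$ equals $b_n$, and
\[
w(b_n)=\min\{\RR(b_n),\RR(p_n)\}=q_n.
\]
Hence $\mu_i\to\infty$, and $c$ is persistently recurrent by Theorem~\ref{thm:main}.

Now let $M_i=b_n-1$. Then $L_i=b_n-2$ and $N_i=b_n$, so
\[
N_i-M_i=1,\qquad \RR(M_i-L_i)=\RR(1)=1,\qquad \RR(M_i)=2.
\]
For $k=2$, these three values rule out the first, second and third alternative of Statement~\ref{st:printed}, respectively.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AABC}
L.~Alvin, A.~Anu\v{s}i\'c, H.~Bruin and J.~\v{C}in\v{c},
\emph{Folding points of unimodal inverse limit spaces},
Nonlinearity \textbf{33} (2020), 224--248.

\bibitem{AB}
L.~Alvin and K.~Brucks,
\emph{Adding machines, kneading maps, and endpoints},
Topology Appl. \textbf{158} (2011), 542--550.

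\bibitem{AC}
L.~Alvin and J.~\v{C}in\v{c},
\emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps},
arXiv:2606.02308, June 2026.

\bibitem{BL}
A.~Blokh and M.~Lyubich,
\emph{Measurable dynamics of $S$-unimodal maps of the interval},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 545--573.

\bibitem{Bruin94}
H.~Bruin,
\emph{Topological conditions for the existence of invariant measures for unimodal maps},
Ergodic Theory Dynam. Systems \textbf{14} (1994), 433--451.

\bibitem{Bruin98}
H.~Bruin,
\emph{Topological conditions for the existence of absorbing Cantor sets},
Trans. Amer. Math. Soc. \textbf{350} (1998), 2229--2263.

\bibitem{BruinBook}
H.~Bruin,
\emph{Topological and Ergodic Theory of Symbolic Dynamics},
Graduate Studies in Mathematics 228, American Mathematical Society, 2022.

\bibitem{dMvS}
W.~de Melo and S.~van Strien,
\emph{One-Dimensional Dynamics},
Springer, 1993.

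\bibitem{Sands}
D.~Sands,
\emph{Topological conditions for positive Lyapunov exponent in unimodal maps},
Ph.D. thesis, University of Cambridge.

\end{thebibliography}

\end{document}
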